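\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\title[T-homotopy and cancellation of cells]{T-homotopy and cancellation of
cells: a short proof of the invariance of the underlying homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\glTop}{\mathbf{glTop}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Glob}{\mathrm{Glob}}
\newcommand{\cat}{\mathit{cat}}
\newcommand{\cell}{\mathbf{cell}}
\newcommand{\cof}{\mathbf{cof}}
\newcommand{\inj}{\mathbf{inj}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\zero}{\widehat{0}}
\newcommand{\one}{\widehat{1}}
\DeclareMathOperator{\card}{card}

\newtheorem*{thmN}{Theorem}
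\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
Gaucher proved that a generalized T-homotopy equivalence of flows does not
change the underlying homotopy type. We give a short proof of this theorem.
The generating T-homotopy equivalences are replaced by inclusions of explicit
flows having one cell for each chain of a poset. Adding the top element to a
chain matches the new cells in pairs, and each pair cancels in the underlying
space.
\end{abstract}

\maketitle
\tableofcontents

\section{Outline of the paper}

Globular complexes \cite{GG} and flows \cite{model} are two topological models
of higher dimensional automata. A globular complex has an underlying space. A
flow only records states and execution paths, but the comparison of the two
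models in \cite{compare} still assigns to it an \emph{underlying homotopy
type}. Refinement of observation is expressed by the \emph{generalized
T-homotopy equivalences}, which are generated by embeddings of finite bounded
posets. The purpose of this paper is to give a simple proof of the main result
of \cite{IV}:

\begin{thmN}[Gaucher]
The underlying homotopy type functor $|-|:\Flow\to\Ho(\Top)$ takes every
generalized T-homotopy equivalence to an isomorphism.
\end{thmN}

The proof in \cite{IV} first shows that the flow of a finite bounded poset has
a contractible underlying homotopy type. For that, it builds a Reedy structure
on a category of chains, expresses latching maps as iterated pushout products,
proves that several diagrams are Reedy cofibrant, and compares their homotopy
colimits. Some of its supporting arguments were repaired in \cite{proper}. We
know of no other proof of the general statement. The direct argument of
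\cite{subdivision} concerns globular subdivisions, which are homeomorphisms on
underlying spaces.

All these calculations are replaced here by one observation. A finite poset $P$
has a cofibrant model $W(P)$ with one cell for each chain. If $P$ has a top
element $\one$ and if $\sigma$ is a chain not containing $\one$, then the
boundary of the cell $\sigma\cup\{\one\}$ passes exactly once over the cell
$\sigma$. So the two cells cancel, and they still do after being glued to any
globular complex. A retract argument then gives the theorem, with no hypothesis
on the flows.

Sections~\ref{sec:notations}, \ref{sec:flows} and \ref{sec:globular} contain
the definitions and the quoted results. Section~\ref{sec:W} describes $W(P)$.
Section~\ref{sec:pairs} cancels the pairs of cells, and Section~\ref{sec:main}
proves the theorem. Three elementary lemmas which do not involve flows are
proved in Appendices~\ref{app:cancel} and \ref{app:lift}.

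\subsection*{Warning}
No result proved in \cite{IV} is used. Besides the model structure of flows, we
quote the construction of the functor $|-|$ (Theorem~\ref{thm:cat}) and the left
properness of flows (Theorem~\ref{thm:proper}). The original proof relies on
both as well.

The tools are not new. The cubes of $W(P)$ go back to Adams \cite{Adams} and to
Boardman and Vogt \cite{BV}; see also \cite[Section~1.1.5]{Lurie}. Once
triangulated, $W(P)$ is the chain replacement of \cite{chain}. That paper, the
closest to ours in its method, proves that this flow is cofibrant and uses it to
study path spaces. We keep the cubes whole, so that the cells correspond to the
chains. The matching is the usual collapse of a cone, in the sense of Whitehead
\cite{Whitehead}. Appendix~\ref{app:lift} is standard model category theory
(compare \cite{Brown} and \cite[Section~13.2]{Hirschhorn}). Our contribution is
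the remark that these tools suffice.

\section{Prerequisites and notations}\label{sec:notations}

We follow \cite{Hovey} for model categories. For a class $S$ of morphisms,
$\inj(S)$ consists of the morphisms with the right lifting property (RLP) with
respect to $S$, and $\cof(S)$ of those with the left lifting property with
respect to $\inj(S)$. The transfinite compositions of pushouts of elements of
$S$ form the class $\cell(S)$.

The category $\Top$ of weak Hausdorff $k$-spaces carries the Quillen model
structure. The $n$-disk is $\D^n$ and its boundary is $\Sp^{n-1}$, with
$\Sp^{-1}=\varnothing$.

A \emph{chain} of a poset $P$ is a non-empty totally ordered subset, and
$\Delta(P)$ is the set of chains. A \emph{subcomplex} of $\Delta(P)$ is a set of
chains closed under passing to non-empty subsets. A poset is \emph{bounded} if
it has a bottom element $\zero$ and a top element $\one\neq\zero$.

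\section{Reminder about flows and T-homotopy}\label{sec:flows}

A \emph{flow} $X$ has a set of states $X^0$, spaces of paths
$\P_{\alpha,\beta}X$ for $\alpha,\beta\in X^0$, and continuous associative
compositions $*:\P_{\alpha,\beta}X\times\P_{\beta,\gamma}X\to
\P_{\alpha,\gamma}X$. Identities are not required. We write $\P X$ for the
disjoint union of the path spaces. The flow $\Glob(Z)$ has two states, and its
only paths form a copy of the space $Z$, going from the first state to the
second.

The category $\Flow$ has a cofibrantly generated model structure \cite{model}.
A morphism $f$ is a weak equivalence if it is bijective on states and $\P f$ is
a weak homotopy equivalence. It is a fibration if $\P f$ is a Serre fibration.
The generating cofibrations are $\varnothing\to\{0\}$, $\{0,1\}\to\{0\}$ and the
maps $\Glob(\Sp^{n-1})\subset\Glob(\D^n)$. The generating trivial cofibrations
form the set
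\[J^{gl}=\{\Glob(\D^n\times\{0\})\subset\Glob(\D^n\times[0,1]),\ n\geq 0\}.\]

\begin{thm}[{\cite[Theorem~5.6]{proper}}]\label{thm:proper}
The model category $\Flow$ is left proper: the pushout of a weak equivalence
along a cofibration is a weak equivalence.
\end{thm}

For a poset $P$, let $F(P)$ be the flow with set of states $P$, with one path
from $\alpha$ to $\beta$ when $\alpha<\beta$, and with no other path. Let $\T$
be the class of one-to-one order-preserving maps $u:P_1\to P_2$ between finite
bounded posets such that $u(\zero)=\zero$ and $u(\one)=\one$. As in \cite{IV},
$Q$ is a cofibrant replacement functor, with natural trivial fibrations
$QX\to X$, such that the maps $QF(u)$ are cofibrations.

\begin{defn}
The {\rm generalized T-homotopy equivalences} are the elements of
$\cof(\{QF(u),\ u\in\T\})$.
\end{defn}

\section{The underlying homotopy type of a flow}\label{sec:globular}

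This section recalls material from \cite{compare}. The \emph{topological globe}
of a space $Z$ is obtained from $Z\times[0,1]$ and two poles by gluing
$Z\times\{0\}$ to the first pole and $Z\times\{1\}$ to the second. The
\emph{meridian} of $z\in Z$ is the path $s\mapsto(z,s)$. The globes of $\D^n$
and $\Sp^{n-1}$ form a pair homeomorphic to $(\D^{n+1},\Sp^n)$.

A \emph{globular complex} $K$, with underlying space $|K|$, is built from a
discrete set of states by attaching \emph{globular cells} one at a time,
possibly transfinitely. To attach a cell, choose two states $\alpha,\beta$ and a
continuous family $(\gamma_x)_{x\in\Sp^{n-1}}$ of execution paths from $\alpha$
to $\beta$ in the part already built. Then glue the globe of $\D^n$ by sending
the poles to $\alpha,\beta$ and $(x,s)$ to $\gamma_x(s)$ for $x\in\Sp^{n-1}$.
Here an \emph{execution path} is a finite non-empty concatenation of meridians
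of interior points of the disks, parametrized by $[0,1]$ so that each meridian
is traversed in a strictly increasing way. The execution paths form a space
$\P^{top}K$. The morphisms of the category $\glTop$ of globular complexes are
the continuous maps preserving states and execution paths.

The flow $\cat(K)$ has the same states as $K$. Its paths are the execution paths
of $K$ up to reparametrization by increasing homeomorphisms of $[0,1]$, and its
composition is concatenation. Let $q:\P^{top}K\to\P\cat(K)$ be the quotient map.

\begin{thm}[\cite{compare}]\label{thm:cat}
The functor $\cat:\glTop\to\Flow$ has the following properties.
\begin{enumerate}
\item It takes the attachment of a cell along $(\gamma_x)$ to the pushout of
$\Glob(\Sp^{n-1})\subset\Glob(\D^n)$ along $x\mapsto q(\gamma_x)$, and it
preserves the colimits at the limit stages of a sequence of attachments
{\rm(Theorem~III.3.1)}.
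\item The map $q$ has a continuous section {\rm(Theorem~III.5.2}; see
\cite{proper} for an updated proof{\rm)}.
\item Every flow $X$ admits a weak equivalence $\cat(K)\to X$
{\rm(Theorem~V.4.1)}.
\item Let $\mathcal{SH}$ be the class of homotopy equivalences of $\glTop$, the
homotopies being through morphisms of $\glTop$. Then $\cat$ induces an
equivalence $\glTop[\mathcal{SH}^{-1}]\simeq\Ho(\Flow)$ {\rm(Theorem~V.4.2)}.
\end{enumerate}
\end{thm}

The \emph{underlying homotopy type} functor is by definition the composite
\[|-|:\Flow\longrightarrow\Ho(\Flow)\simeq\glTop[\mathcal{SH}^{-1}]
\longrightarrow\Ho(\Top),\]
where the last functor is induced by $K\mapsto|K|$. So it inverts weak
equivalences, and there is an isomorphism $|\cat(K)|\cong|K|$ of $\Ho(\Top)$
which is natural in $K$.

By (1) and (2), every pushout $\cat(K)\to E$ of
$\Glob(\Sp^{n-1})\subset\Glob(\D^n)$ can be \emph{realized}: lift the attaching
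map through $q$ and attach the corresponding cell to $K$. The result $K'$
satisfies $\cat(K')\cong E$ under $\cat(K)$.

\begin{defn}
An {\rm expansion} is an inclusion of globular complexes $K\subset L$ such that
$L$ is obtained from $K$ by adding states and attaching globular cells, and such
that $|K|\subset|L|$ is a weak homotopy equivalence.
\end{defn}

In that case $|K|\subset|L|$ is a relative cell complex, hence a trivial
cofibration of $\Top$. Therefore a transfinite composition of expansions is an
expansion. The functor $\cat$ preserves such a composition by (1), since all the
new states can be added at the start as isolated points.

\section{A useful cofibrant replacement}\label{sec:W}

Let $P$ be a finite poset. For a chain $\sigma$ with at least two elements, let
\[\square_\sigma=\{x:P\to[0,1]\ ;\ x(\min\sigma)=x(\max\sigma)=1
\text{ and } x=0\text{ outside }\sigma\}.\]
This is a cube of dimension $\card(\sigma)-2$. A cube of dimension $0$ has empty
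boundary and is its own interior.

\begin{defn}
The flow $W(P)$ has $P$ as set of states. If $\alpha<\beta$, then
$\P_{\alpha,\beta}W(P)\subset[0,1]^P$ is the union of the cubes $\square_\sigma$
with $\min\sigma=\alpha$ and $\max\sigma=\beta$. The other path spaces are
empty. The composition is the pointwise maximum: $x*y=\max(x,y)$.
\end{defn}

The cubes making up $\P_{\alpha,\beta}W(P)$ are convex and all contain the
characteristic function of $\{\alpha,\beta\}$. So this space is contractible,
and the map $W(P)\to F(P)$ which is the identity on states is a weak
equivalence.

Call a path \emph{prime} if it takes the value $1$ only at its source and at its
target. Cutting a path at the states where it equals $1$ writes it as a
composite of prime paths, and this factorization is unique. The prime paths with
support $\sigma$ form the interior of $\square_\sigma$. The prime factors of a
point of the boundary $\partial\square_\sigma$ have supports strictly contained
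in $\sigma$.

For a subcomplex $\Sigma$ of $\Delta(P)$, let $W(\Sigma)\subset W(P)$ be the
subflow whose states are the vertices of $\Sigma$ and whose paths are those all
of whose prime factors have their support in $\Sigma$. Its path space is the
union of the finitely many compact sets
\begin{equation}\label{eq:pieces}
\square_{\sigma_1}*\dots*\square_{\sigma_k}\cong
\square_{\sigma_1}\times\dots\times\square_{\sigma_k},
\qquad \sigma_i\in\Sigma,\quad \max\sigma_i=\min\sigma_{i+1}.
\end{equation}

\begin{prop}\label{prop:cell}
Let $\Sigma$ and $\Sigma'=\Sigma\sqcup\{\sigma\}$ be subcomplexes of
$\Delta(P)$. If $\sigma$ has one element, then $W(\Sigma')$ is $W(\Sigma)$ with
one more isolated state. Otherwise the following square is a pushout of flows:
\[\xymatrix{
\Glob(\partial\square_\sigma)\ar[r]\ar[d] & W(\Sigma)\ar[d]\\
\Glob(\square_\sigma)\ar[r] & W(\Sigma').}\]
\end{prop}

\begin{proof}
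The first case is clear. In the second, take morphisms from $W(\Sigma)$ and
$\Glob(\square_\sigma)$ to a flow $X$ which agree on
$\Glob(\partial\square_\sigma)$. They assign an image to each state and to each
prime path of $W(\Sigma')$. By unique factorization, this assignment has a
unique extension $h$ preserving composition. The map $h$ agrees with the given
maps on $W(\Sigma)$ and on the interior of $\square_\sigma$, hence also on
$\partial\square_\sigma$. So $h$ is continuous on $\square_\rho$ for every
$\rho\in\Sigma'$, and therefore on each of the sets \eqref{eq:pieces} for
$\Sigma'$. These form a finite closed cover of $\P W(\Sigma')$, so $h$ is
continuous.
\end{proof}

In particular $W(P)$ is cofibrant. A one-to-one order-preserving map
$u:P_1\to P_2$ induces a morphism $W(u):W(P_1)\to W(P_2)$ over $F(u)$, by
extending functions by zero. It identifies $W(P_1)$ with $W(u(\Delta(P_1)))$. So
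$W(u)$ is a cofibration, by Proposition~\ref{prop:cell} again.

\section{Calculating pushouts by pairs of cells}\label{sec:pairs}

\begin{thm}\label{thm:pairs}
Let $u:P_1\to P_2$ be a one-to-one order-preserving map between finite posets
with top elements, such that $u(\one)=\one$. For every globular complex $K$ and
every morphism $W(P_1)\to\cat(K)$, the pushout
\[\cat(K)\longrightarrow\cat(K)\sqcup_{W(P_1)}W(P_2)\]
is, up to isomorphism under $\cat(K)$, the image by $\cat$ of an expansion
$K\subset L$.
\end{thm}

For example, let $u$ be the inclusion
$\{\zero<\one\}\subset\{\zero<A<\one\}$. One first adds the state $A$ together
with the edge from $A$ to $\one$. One then adds the edge from $\zero$ to $A$
together with the triangle $\{\zero,A,\one\}$. Neither step changes the homotopy
type of the underlying space.

\begin{proof}
The subcomplex $u(\Delta(P_1))$ contains $\{\one\}$, and it contains a chain
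$\sigma\not\ni\one$ if and only if it contains $\tau=\sigma\cup\{\one\}$. So the
missing chains come in pairs $(\sigma,\tau)$. Add these pairs one at a time, in
order of non-decreasing $\card(\sigma)$. When a pair is added, all the non-empty
subsets of $\tau$ other than $\sigma$ and $\tau$ are already present. It thus
suffices to treat one step
\[\Sigma\ \subset\ \Sigma'=\Sigma\sqcup\{\sigma\}\ \subset\
\Sigma''=\Sigma'\sqcup\{\tau\},\]
that is, the pushout of $W(\Sigma)\subset W(\Sigma'')$ along a morphism
$\phi:W(\Sigma)\to\cat(K)$. By Proposition~\ref{prop:cell}, this pushout is
realized in two stages $K\subset K'\subset K''$. Let
$\phi':W(\Sigma')\to\cat(K')$ be the canonical extension of $\phi$.

If $\sigma$ has one element, then $|K''|$ is $|K|$ with a segment attached by one
end, and we are done.

Suppose that $\card(\sigma)=n+1\geq 2$. Then $|K'|\setminus|K|$ is an open
$n$-cell $e$. Its points are the $(z,s)$ with $z$ interior to $\square_\sigma$
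and $0<s<1$, and $\phi'(z)$ is the class of the meridian of $z$. The space
$|K''|$ is obtained from $|K'|$ by attaching an $(n+1)$-cell along a map
\[\psi:\Sp^n\longrightarrow|K'|,\qquad\psi(x,s)=\gamma_x(s).\]
Here $\Sp^n$ is the globe of $\partial\square_\tau$, and $\gamma_x$ is an
execution path whose class is $\phi'(x)$.

Let $x\in\partial\square_\tau$. The support of a prime factor of $x$ is a proper
subset of $\tau$, so it either belongs to $\Sigma$ or equals $\sigma$. There are
two cases.
\begin{enumerate}
\item No prime factor of $x$ has support $\sigma$. Then $x$ is a path of
$W(\Sigma)$, and $\gamma_x$ stays in $|K|$.
\item Some prime factor $z$ has support $\sigma$. Then $x=z*y$, where $y$ is the
unique point of $\square_{\{\max\sigma,\one\}}$. Since $y$ is a path of
$W(\Sigma)$, the path $\gamma_x$ runs once along the meridian of $z$ and then
stays in $|K|$.
\end{enumerate}
Conversely, $z*y$ belongs to $\partial\square_\tau$ for every $z$ interior to
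$\square_\sigma$. Hence every point of $e$ has exactly one preimage under
$\psi$. By Lemma~\ref{lem:cancel}, $|K|\subset|K''|$ is a homotopy equivalence.
\end{proof}

Let $\HH$ be the set consisting of $J^{gl}$ and of the maps $W(u)$, for one $u$
in each isomorphism class of $\T$. Its elements are cofibrations between
cofibrant flows.

\begin{cor}\label{cor:cellH}
If $K$ is a globular complex and if $j:\cat(K)\to B$ belongs to $\cell(\HH)$,
then $|j|$ is an isomorphism.
\end{cor}

\begin{proof}
We check by transfinite induction that $j$ is the image by $\cat$ of an
expansion. Pushouts of the maps $W(u)$ are covered by Theorem~\ref{thm:pairs}. A
pushout of a map of $J^{gl}$ is realized by attaching two globular cells. This
is an expansion because $|-|$ inverts weak equivalences. The limit stages were
treated at the end of Section~\ref{sec:globular}.
\end{proof}

\section{Preservation of the underlying homotopy type}\label{sec:main}

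\begin{prop}\label{prop:QF}
Every morphism of $\inj(\HH)$ has the RLP with respect to $QF(u)$ for all
$u\in\T$.
\end{prop}

\begin{proof}
Let $u:P_1\to P_2$ belong to $\T$. Since $W(P_1)$ is cofibrant and $W(u)$ is a
cofibration, we can lift $W(P_i)\to F(P_i)$ through the trivial fibration
$QF(P_i)\to F(P_i)$, first for $i=1$ and then for $i=2$, so as to obtain a
commutative square
\[\xymatrix{
W(P_1)\ar[r]\ar[d]_{W(u)} & QF(P_1)\ar[d]^{QF(u)}\\
W(P_2)\ar[r] & QF(P_2).}\]
The horizontal maps are weak equivalences by two-out-of-three.
Lemma~\ref{lem:factor} gives $QF(u)=p'j'$, where $j'$ is a pushout of $W(u)$
followed by a trivial cofibration and where $p'$ is a fibration. This fibration
is trivial, again by two-out-of-three. So the cofibration $QF(u)$ lifts against
$p'$ and is a retract of $j'$. A morphism of $\inj(\HH)$ is a fibration with the
RLP with respect to $W(u)$. It therefore has the RLP with respect to $j'$ and to
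its retracts.
\end{proof}

\begin{thm}\label{thm:main}
If $f:X\to Y$ is a generalized T-homotopy equivalence, then $|f|$ is an
isomorphism of $\Ho(\Top)$.
\end{thm}

\begin{proof}
Choose a weak equivalence $w:\cat(K)\to X$. By the small object
argument\footnote{The domains of the generating cofibrations are small relative
to the cofibrations \cite[Proposition~2.1.16]{Hovey}. So are $\{0\}$ and
$\Glob(\D^n)$, which are retracts of $\{0,1\}$ and $\Glob(\Sp^n)$. The domains of
$\HH$ are built from these objects by finitely many pushouts, so they are small
too.}, write $fw=pj$ with $j:\cat(K)\to B$ in $\cell(\HH)$ and $p:B\to Y$ in
$\inj(\HH)$. Then $j$ is a cofibration and $p$ is a fibration.
Lemma~\ref{lem:factor} yields a commutative diagram
\[\xymatrix{
\cat(K)\ar[r]^-{j}\ar[d]_{w} & B\ar[r]^{p}\ar[d]_{v} & Y\ar@{=}[d]\\
X\ar[r]^{j'} & B'\ar[r]^{p'} & Y}\]
in which $v$ is a weak equivalence, $p'$ is a fibration and $p'j'=f$.

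By Corollary~\ref{cor:cellH}, $|j|$ is an isomorphism, hence so is $|j'|$. By
Lemma~\ref{lem:RLP}, $p'$ belongs to $\inj(\HH)$. So $p'$ has the RLP with
respect to all the maps $QF(u)$ by Proposition~\ref{prop:QF}, and thus with
respect to $f$. It follows that $f$ is a retract of $j'$. Therefore $|f|$ is a
retract of an isomorphism, and is an isomorphism.
\end{proof}

\section{Conclusion}

The bottom elements were never used: the proof applies to all embeddings of
finite posets which preserve the top element. Moreover, the central calculation
of \cite{IV} is now a special case. Theorem~\ref{thm:pairs}, applied to
$\{\one\}\subset P$ with $K$ a point, shows that $|W(P)|$ is contractible for
every finite bounded poset $P$. So every flow weakly equivalent to $F(P)$, that
is, every \emph{full directed ball}, has the underlying homotopy type of a
point.

\appendix

\section{Cancelling two cells}\label{app:cancel}

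\begin{lem}\label{lem:cancel}
Let $Z$ be a cell complex of $\Top$, let $Z'$ be obtained from $Z$ by attaching
an $n$-cell with $n\geq1$, and let $Z''=Z'\cup_\psi\D^{n+1}$. Suppose that each
point of the open cell $e=Z'\setminus Z$ has exactly one preimage under
$\psi:\Sp^n\to Z'$. Then $Z\subset Z''$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Let $c$ be the centre of $e$, let $b\in\Sp^n$ be its preimage, and let
$C=\psi^{-1}(Z)$. We show that the three inclusions
\[Z\ \subset\ Z'\setminus\{c\}\ \subset\ Z''\setminus\{c\}\ \subset\ Z''\]
are homotopy equivalences. For the first one, deform $e\setminus\{c\}$ radially.
For the second one, push each point of $\D^{n+1}\setminus\{b\}$ away from $b$
along the chord through $b$. This is a strong deformation retraction onto
$\Sp^n\setminus\{b\}$.

For the third one, note that $Z\sqcup\D^{n+1}\to Z''$ is onto and closed, hence a
quotient map. By hypothesis, it only identifies each $x\in C$ with $\psi(x)$.
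Choose a continuous $\lambda:\D^{n+1}\to[0,1]$ which vanishes on the closed set
$C$ and satisfies $\lambda(b)=1$. The homotopy $h_t(x)=(1-t\lambda(x))x$ of
$\D^{n+1}$ is stationary on $C$, so it induces a homotopy of $Z''$ starting at
the identity. Every point moved by $h_t$ is sent into the open ball. Hence the
induced homotopy preserves $Z''\setminus\{c\}$, and its final map takes $Z''$
into $Z''\setminus\{c\}$. This map is a homotopy inverse of the inclusion.
\end{proof}

\section{Elementary remarks about lifting properties}\label{app:lift}

\begin{lem}\label{lem:factor}
In a left proper model category, let $j:A\to B$ be a cofibration, let $w:A\to X$
be a weak equivalence, and let $f:X\to Y$ and $p:B\to Y$ satisfy $fw=pj$. Then
$f=p'j'$, where $j':X\to B'$ is a pushout of $j$ followed by a trivial
cofibration and $p':B'\to Y$ is a fibration. Moreover there is a weak
equivalence $v:B\to B'$ with $vj=j'w$ and $p'v=p$.
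\end{lem}

\begin{proof}
Factor $X\sqcup_AB\to Y$ as a trivial cofibration $X\sqcup_AB\to B'$ followed by
a fibration. The map $B\to X\sqcup_AB$ is a weak equivalence by left properness.
\end{proof}

\begin{lem}\label{lem:RLP}
In a model category, let $p:B\to Y$ and $p':B'\to Y$ be fibrations and let
$v:B\to B'$ be a weak equivalence with $p'v=p$. Let $i:U\to V$ be a cofibration
with $U$ cofibrant. If $p$ has the RLP with respect to $i$, then so has $p'$.
\end{lem}

\begin{proof}
Factor $(\mathrm{Id},v):B\to B\times_YB'$ as a weak equivalence $B\to G$ followed
by a fibration. The projections $G\to B$ and $G\to B'$ are fibrations, and they
are trivial by two-out-of-three. So $G\to B\to Y$ has the RLP with respect to
$i$. Given a lifting problem of $i$ against $p'$, lift the map $U\to B'$ to $G$,
which is possible since $U$ is cofibrant. Solve the resulting problem against
$G\to Y$, and compose the solution with $G\to B'$.
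\end{proof}

\end{document}
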